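\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\w{\wedge}
\def\bM{{\bf M}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\fm{{\mathfrak m}}
\def\fs{{\mathfrak s}}
\def\vol{{\rm vol}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf On the action of topological F-theory}\\[.4in]
{\large\bf Abstract}
\end{center}
We construct an action for a single closed 4-form on an eight-manifold. Its extrema, under arbitrary variations in a cohomology class, all determine metrics with holonomy in $Spin(7)$, and every such metric arises in this way. The Lagrangian is defined on an explicit open set of 4-forms and contains no background metric or Lagrange multipliers. Up to normalisation and a topological term, it is the only Lagrangian of its kind whose field equation implies $Spin(7)$ holonomy pointwise. On a compact manifold, the Hessian at every extremum is negative definite modulo diffeomorphisms, the cohomology class is a local coordinate on the space of solutions, and the gradient flow exists for a short time. On reduction to six dimensions, the A- and B-model actions acquire a coupling and the modulus of the torus is fixed dynamically.

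\section{\large Introduction}

Topological M-theory \cite{M} is based on Hitchin's observation that metrics of $G_2$ holonomy are the extrema of a volume functional of closed forms in a fixed cohomology class \cite{H1,H2}. An eight-dimensional counterpart with holonomy $Spin(7)$, called \emph{topological F-theory}, was suggested in \cite{M} and studied by Anguelova, de Medeiros and Sinkovics \cite{AMS}. They wrote an action on $\bM_7\times{\bf S}^1$ and related topological S-duality to the modular group of a two-torus. However, they had to restrict both the 4-form and its variations, and their extrema are products of a $G_2$ manifold with a circle. At the end of their Section 5 they raised the possibility of an action whose extrema, under arbitrary variations in a cohomology class, would determine a $Spin(7)$ metric.

The obstacle is that no 4-form in eight dimensions is stable. The space of 4-forms has dimension 70, while $GL(8,\R)$ has dimension 64 and the orbit of Cayley forms has dimension 43. Later variational principles have therefore used other fields. The energy functionals of \cite{AWW,Dw} depend on a metric and a unit spinor, or on a form already constrained to be Cayley. Krasnov's actions \cite{Kr} depend on a Cayley form, subject to 27 constraints, and on an auxiliary 3-form, and they give second order equations such as Einstein's. The potential of Lazaroiu and Shahbazi \cite{LS} depends on a metric and a 4-form, and its self-dual critical points are all $Spin(7)$ structures, with or without torsion. There are also worldvolume and worldsheet approaches \cite{BTZ,Ash}. None of these gives a functional of a closed 4-form alone.

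In this note we construct such a functional. We describe an open set of 4-forms $G$, which we call \emph{definite}, on which there is a canonical decomposition
\be\label{dec}
G=\Psi+\eta\,,\qquad \Psi\ \text{a Cayley form},\qquad \eta\in\Lambda^4_{27}(\Psi)\,.
\ee
The action is the volume determined by $\Psi$. Its field equation is exactly $d\Psi=0$, on any eight-manifold and with no restriction on the variations, so that manifolds with full holonomy $Spin(7)$ are included. We show that this property essentially determines the action. We then derive the analogues of the basic results on the $G_2$ functional, namely non-degeneracy of the extrema, parametrisation of the solutions by an open set in cohomology, and short-time existence of the gradient flow. Finally we reduce the theory on a circle and a torus, and recover the action of \cite{AMS} as a truncation.

Several ingredients are known. For small $\eta$, the decomposition (\ref{dec}) is the tubular neighbourhood projection used in Joyce's gluing construction and in deformation theory \cite{Joyce,Leh}. The normal form for self-dual 4-forms appears in \cite{DHM,BKSW}. The pairing $\int G\w\Psi$ is the flux superpotential of M-theory, whose supersymmetric fluxes lie in $\Lambda^4_{27}$ \cite{GS,AOG} (see \cite{AS} for a recent off-shell extension). Eliminating $\Psi$ in favour of $G$ is analogous to passing from Plebanski's action to the pure connection action in four dimensions \cite{Kr2}. To our knowledge, the resulting functional, its domain and the properties listed above are new.

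\section{\large Eight-manifolds with Spin(7) holonomy}

We first collect the standard facts that will be needed \cite{Br,Har,Joyce}. Given an oriented coframe $e^1,\dots,e^8$, define
\be\label{blocks}
\begin{gathered}
\psi_1=e^{1234}+e^{5678},\qquad \psi_2=e^{1256}+e^{3478},\qquad \psi_3=e^{1278}+e^{3456},\\
\psi_4=e^{1357}+e^{2468},\qquad \psi_5=-e^{1368}-e^{2457},\\
\psi_6=-e^{1458}-e^{2367},\qquad \psi_7=-e^{1467}-e^{2358}.
\end{gathered}
\ee
A \emph{Cayley form} is one that can be written as $\Psi=\sum_i\psi_i$. Its stabiliser is $Spin(7)$, and it determines the metric in which the coframe is orthonormal. The $\psi_i$ are self-dual and $\Psi\w\Psi=14\,\vol$. Under $Spin(7)$,
\be
\Lambda^4_+=\Lambda^4_1\oplus\Lambda^4_7\oplus\Lambda^4_{27}\,,\qquad
\Lambda^4_-=\Lambda^4_{35}\,,\qquad \Lambda^5=\Lambda^5_8\oplus\Lambda^5_{48}\,,
\ee
where $\Lambda^5_8=\Lambda^1\w\Psi$.

We write $A\cdot\alpha$ for the action of $A\in\mathfrak{gl}(8)$ on a form, and split
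\be
\mathfrak{gl}(8)=\mathfrak{spin}(7)\oplus\R\oplus\fm\oplus\fs\,,
\ee
where $\fm\cong\Lambda^2_7$ and $\fs$ consists of the traceless symmetric matrices. The map $A\mapsto A\cdot\Psi$ identifies the last three summands with $\Lambda^4_1$, $\Lambda^4_7$ and $\Lambda^4_{35}$. Hence $\Lambda^4_{27}$ is the normal space to the Cayley orbit, for both the metric and the wedge product. Antisymmetric matrices preserve $\Lambda^4_\pm$, and elements of $\fs$ exchange them.

By a theorem of Fern\'andez \cite{Fe}, the map
\be\label{fern}
\Lambda^1\otimes\fm\longrightarrow\Lambda^5\,,\qquad e^\mu\otimes T_\mu\longmapsto e^\mu\w(T_\mu\cdot\Psi)\,,
\ee
which sends the intrinsic torsion to $d\Psi$, is an isomorphism. Thus $d\Psi=0$ if and only if $\Psi$ is parallel. The metric is then Ricci-flat, with holonomy contained in $Spin(7)$. When we speak of $Spin(7)$ holonomy we allow subgroups.

For a fixed metric, Clifford multiplication identifies $\Lambda^4_+$ with the traceless symmetric matrices on the real eight-dimensional space $\Delta$ of chiral spinors. The group $Spin(8)$ acts on $\Delta$ through all of $SO(\Delta)$. With a suitable normalisation, the Cayley forms inducing the given metric and orientation are
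\be\label{spinor}
\Psi=ss^t-\tfrac18\,,\qquad |s|=1\,.
\ee
The stabiliser of $s$ acts through all of $SO(s^\perp)$. The space $\Lambda^4_{27}$ consists of the traceless symmetric matrices on $s^\perp$, and $\Lambda^4_{35}\cong\Lambda^3s^\perp$.

Any two monomials in (\ref{blocks}) share an even number of indices, so the matrices $\psi_i$ commute. They therefore span the traceless diagonal matrices in some orthonormal basis $s,s_1,\dots,s_7$. By diagonalising $\eta\in\Lambda^4_{27}(\Psi)$, we can always find a coframe in which
\be\label{normal}
\Psi=\sum_i\psi_i\,,\qquad \Psi+\eta=\sum_ic_i\psi_i\,,\qquad \sum_ic_i=7\,.
\ee
Conversely, any such $c_i$ define an element $\eta$ of $\Lambda^4_{27}(\Psi)$.

\subsection{\large Definite four-forms}

We call a 4-form \emph{definite} if in some oriented coframe it equals $G=\sum_ic_i\psi_i$, where all $c_i$ are positive and
\be\label{quad}
c_l<c_i+c_j+c_k
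\ee
whenever $\{i,j,k,l\}$ is, in any order, one of the seven sets
\be\label{sets}
4567,\quad 2367,\quad 2345,\quad 1357,\quad 1346,\quad 1256,\quad 1247\,.
\ee
With such a form we associate the Cayley form
\be\label{psiG}
\Psi(G)=\bar c\,\sum_i\psi_i\,,\qquad \bar c=\tfrac17\sum_ic_i\,,
\ee
and we put $\eta=G-\Psi(G)$. The following is proved in the appendix.

\begin{quote}\emph{The definite forms make up an open subset of $\Lambda^4\R^8$. The form $\Psi(G)$ is independent of the choice of coframe and depends smoothly on $G$. It gives the unique decomposition (\ref{dec}) for which
\be\label{q}
q(A)=\langle A\cdot\Psi,\,A\cdot G\rangle
\ee
is positive definite on $\fm\oplus\fs$.}\end{quote}

We also show there that any variation $\gamma$ of a definite form has a unique expression
\be\label{var}
\gamma=a\,G+B\cdot G+h\cdot G+\chi\,,\qquad a\in\R,\quad B\in\fm,\quad h\in\fs,\quad \chi\in\Lambda^4_{27}\,.
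\ee
By covariance, the corresponding variation of $\Psi(G)$ is
\be\label{L}
L\gamma=a\,\Psi+B\cdot\Psi+h\cdot\Psi\,.
\ee
From now on the metric is that of $\Psi(G)$. Note that $G=*G$ is then an identity, so that self-duality need not be imposed.

\section{\large The eight-dimensional action}

Let $\bM_8$ be an oriented eight-manifold and $G$ a closed 4-form which is definite at each point. We take the action to be
\be\label{action}
V(G)=\frac12\int_{\bM_8}\Psi(G)\w\Psi(G)\,,
\ee
which is seven times the volume. Since definiteness is an open condition, all variations $\delta G=d\Gamma$ are allowed.\footnote{If $\bM_8$ is not compact, we take $\Gamma$ to have compact support and integrate over that support.}

We have $\Psi\w\eta=0$ identically. We also have $\delta\Psi\w\eta=0$, because $\delta\Psi$ is tangent to the Cayley orbit. Together these give $\Psi\w\delta\eta=0$, and so for any $\delta G$
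\be\label{first}
\delta\left(\tfrac12\Psi\w\Psi\right)=\Psi\w\delta G\,.
\ee
Hence $\delta V=-\int d\Psi\w\Gamma$, and the field equation is
\be\label{eom}
d\Psi(G)=0\,.
\ee
On a solution $\eta=G-\Psi$ is closed and self-dual, and so it is also coclosed. Conversely, if $\Psi$ and $\eta$ are closed and $q>0$, then $\Psi+\eta$ solves (\ref{eom}). We have shown the following.

\begin{quote}\emph{The extrema of $V$ are exactly the forms $\Psi+\eta$ with $q>0$, where $\Psi$ is the parallel Cayley form of a metric of $Spin(7)$ holonomy and $\eta$ is a closed and coclosed section of $\Lambda^4_{27}$. In particular, $\bM_8$ admits a torsion-free $Spin(7)$ structure if and only if $V$ has an extremum in some class.}\end{quote}

The appearance of $\eta$ cannot be avoided. For any Lagrangian built pointwise from $G$ on an open set of 4-forms, every constant form in that set is a solution on ${\bf T}^8$. There is thus always a 70-parameter family of solutions there, whereas constant Cayley forms have only 43 parameters.

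On a compact manifold, the identity $G\w G=\Psi\w\Psi+|\eta|^2\vol$ gives
\be\label{bound}
V(G)=\frac12[G]^2-\frac12\int_{\bM_8}|\eta|^2\,\vol\;\le\;\frac12[G]^2\,.
\ee
Equality holds exactly when $G$ is itself a parallel Cayley form. If a class contains such forms, they are therefore precisely the absolute maxima of $V$ in that class. We also see why $\frac12\int *G\w G$ would not serve as an action: for definite forms it is the topological number $\frac12[G]^2$.

As an example, take a complex four-fold with a holomorphic volume form $\Theta$ and \emph{any} K\"ahler form $\omega$, and let
\be\label{cy4}
G=\tfrac12\,\omega\w\omega+\re\Theta\,.
\ee
In a suitable unitary coframe $\frac12\omega\w\omega=\psi_1+\psi_2+\psi_3$ and $\re\Theta=p\,(\psi_4+\dots+\psi_7)$, where $p>0$ and $p^2$ is proportional to $\Theta\w\bar\Theta/\omega^4$. On each set in (\ref{sets}) the coefficients are $(p,p,p,p)$ or $(1,1,p,p)$. Hence $G$ is definite for all $p$, and
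\be\label{cy4psi}
\Psi(G)=\frac{3+4p}{7}\left(\tfrac12\,\omega\w\omega+p^{-1}\re\Theta\right).
\ee
The $(3,2)$ part of $d\Psi$ is $\frac27\,\partial p\w\omega\w\omega$. So (\ref{eom}) holds if and only if $dp=0$, which is the Monge--Amp\`ere equation for a Calabi-Yau metric.

\subsection{\large Uniqueness}

A generic 4-form has several algebraic invariants, so there are infinitely many covariant Lagrangians. We now show that the requirement of $Spin(7)$ holonomy selects (\ref{action}).

Let $\cal U$ be a connected open set of definite forms which is invariant under $GL^+(8,\R)$ and contains the Cayley forms. Let $f:{\cal U}\to\Lambda^8$ be smooth and covariant, and define $\hat G$ by $\delta f=\hat G\w\delta G$. The field equation of $\int f(G)$ is $d\hat G=0$. Let $\Psi'$ be any smooth covariant map from $\cal U$ to the Cayley forms.

\begin{quote}\emph{Suppose that, for every locally defined closed $G$ with values in $\cal U$, the form $d\Psi'(G)$ vanishes at each point where $d\hat G$ vanishes. Then $\Psi'$ is a constant multiple of $\Psi$, and
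\be\label{uniq}
f=\tfrac12\,n\,\Psi\w\Psi+\tfrac12\,m\,G\w G
\ee
for constants $n\neq0$ and $m$.}\end{quote}

The hypothesis says that the field equation implies the vanishing of the torsion without further differentiation, as it does in seven dimensions. The argument has four steps.

\medskip\noindent\emph{The form $\Psi'$ is proportional to $\Psi$.} Put $G$ in the form (\ref{normal}). It is fixed by the finite subgroup of $Spin(7)$ which changes the signs of an even number of $s_1,\dots,s_7$. This group has no invariants in $\Lambda^3s^\perp$, and its invariants in $\Lambda^4_+$ are the diagonal matrices. By covariance, $\Psi'(G)$ is therefore self-dual and diagonal. A Cayley form is self-dual in only one conformal class (see the appendix), so $\Psi'$ is a positive multiple of $s's'^t-\frac18$ with $s'\in\{s,s_1,\dots,s_7\}$. When $\eta=0$, invariance under $Spin(7)$ forces $s'=s$, and by connectedness this holds throughout $\cal U$. Thus $\Psi'=e^u\Psi$ for an invariant function $u$.

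\medskip\noindent\emph{The number of independent equations.} Fix the value of $G$ at a point. Let $\cal J$ be the vector space of first derivatives $\partial_\mu G$ satisfying $e^\mu\w\partial_\mu G=0$. Each element is realised by a closed form with affine coefficients. The values of $d\hat G$, $d\Psi$ and $d\Psi'$ at the point define linear maps
$$
E_f,\ E,\ E':\ {\cal J}\longrightarrow\Lambda^5\,,
$$
and our hypothesis is $\ker E_f\subset\ker E'$.

For a compactly supported vector field $v$, diffeomorphism invariance gives $\int\hat G\w d\iota_vG=0$. Hence $d\hat G\w\iota_vG=0$, and the image of $E_f$ lies in
\be
W=\{\beta\in\Lambda^5:\ \beta\w\iota_vG=0\ \text{for all } v\}\,.
\ee
By (\ref{first}), so does the image of $E$. A self-dual 4-form $\alpha$ satisfies
\be\label{sd}
|\iota_v\alpha|^2=|v^\flat\w\alpha|^2=\tfrac12|v|^2|\alpha|^2\,,
\ee
so $\dim W=48$.

Now consider derivatives $\partial_\mu G=T_\mu\cdot G+\chi_\mu$, with $T_\mu\in\fm$ and $\chi_\mu\in\Lambda^4_{27}$. The forms $e^\mu\w\chi_\mu$ make up a submodule of $\Lambda^5$. By (\ref{sd}) it has dimension at least 27, so it contains $\Lambda^5_{48}$. We can therefore solve $dG=0$ for $\chi_\mu$ after imposing at most eight linear conditions on the 56 components of $T$. Since (\ref{fern}) is injective, $E$ has rank at least 48. Thus
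\be\label{ranks}
{\rm im}\,E=W\,,\qquad {\rm rank}\,E_f\le48\,.
\ee
Furthermore, (\ref{first}) gives $\Psi\w(A\cdot G)=7\,({\rm tr}A)\,\vol$. For $A$ of rank one this reads $\xi\w\Psi\w\iota_vG=7\,\xi(v)\,\vol$, which shows that $\Lambda^5=W\oplus\Lambda^5_8$.

\medskip\noindent\emph{The function $u$ is constant.} Let ${\cal K}\subset\ker E$ consist of the elements of $\cal J$ with $\partial_\mu G=\chi_\mu\in\Lambda^4_{27}$. The weights of $\Lambda^1\otimes{\mathbb C}$ under $Spin(7)$ are $\frac12(\pm1,\pm1,\pm1)$. Let $\xi_1,\dots,\xi_4$ be weight vectors for the four weights with positive first entry, and put $\theta=\xi_1\w\xi_2\w\xi_3\w\xi_4$. Its weight $(2,0,0)$ does not occur in $\bf 1$, $\bf 7$ or $\Lambda^3{\bf 7}$, so $\theta\in\Lambda^4_{27}\otimes{\mathbb C}$. Consequently
\be\label{null}
g\xi_j\otimes g\theta\in{\cal K}\otimes{\mathbb C}\qquad\text{for all } g\in Spin(7),\quad j=1,\dots,4\,.
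\ee

Let $u'$ be the derivative of $u$ along $\Lambda^4_{27}$, and suppose that $u'\ne0$. On $\cal K$ we have $E'=e^u\,u'(\chi_\mu)\,e^\mu\w\Psi$. If a vector $v$ annihilates all the 1-forms $u'(\chi_\mu)e^\mu$, then $(g\xi_1)(v)\,u'(g\theta)=0$ for all $g$. Both factors are analytic functions on a connected group, so one of them vanishes identically. By irreducibility it cannot be the second, and then $v=0$.

It follows that $E'({\cal K})=\Lambda^5_8$. Since $E'=e^uE$ modulo $\Lambda^5_8$, the map $E'$ has rank 56. But the hypothesis gives ${\rm rank}\,E'\le{\rm rank}\,E_f\le48$. Hence $u'=0$ everywhere, and $u$ is constant.

\medskip\noindent\emph{The Lagrangian.} We now have $\ker E_f\subset\ker E$, and by (\ref{ranks}) the two kernels coincide. In particular $E_f$ vanishes on $\cal K$. Let $N:\Lambda^4_{27}\to\Lambda^4$ be the derivative of $\hat G$ with respect to $\eta$ at fixed $\Psi$. From (\ref{null}) we get $g\xi_j\w N(g\theta)=0$ for all four values of $j$, so $N(g\theta)$ is a multiple of $g\theta$. These vectors span $\Lambda^4_{27}\otimes{\mathbb C}$. The multiple is then an eigenvalue of $N$ which varies continuously with $g$, so it is independent of $g$. Thus $N=m(\eta)\,{\rm Id}$.

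Symmetry of second derivatives gives $dm(\chi)\chi'=dm(\chi')\chi$ for all $\chi,\chi'$, and so $dm=0$. The range of $\eta$ is connected, since $\cal U$ and $Spin(7)$ are. At $\eta=0$, invariance makes $\hat G$ a multiple of $\Psi$. Therefore $\hat G=n\Psi+mG$. Covariance under rescalings gives $f=\frac12\hat G\w G$, which is (\ref{uniq}). Finally $n\neq0$, because $E_f$ has rank 48.

\section{\large Fluctuations and moduli}

In this section $\bM_8$ is compact and connected. Let $G$ be any extremum, with $\eta$ not necessarily zero or small. By (\ref{first}), the Hessian of $V$ on exact forms is the symmetric bilinear form $H(\gamma,\gamma')=\int L\gamma\w\gamma'$. We substitute (\ref{var}) and (\ref{L}). The cross terms vanish, because $G\in\Lambda^4_1\oplus\Lambda^4_{27}$, $B$ is antisymmetric and $h$ reverses duality. This leaves
\be\label{hess}
L\gamma\w\gamma=\left(14a^2+q(B)-q(h)\right)\vol\,.
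\ee
There are eight positive directions at each point, and we now show that they are pure gauge.

For $\gamma={\cal L}_vG$ we have $L\gamma={\cal L}_v\Psi=d\iota_v\Psi$, so this variation lies in the kernel of $H$. Since $\Psi$ is parallel, ${\cal L}_v\Psi=(\nabla v)\cdot\Psi$. Up to non-zero constant factors, the components $(a,B)$ of ${\cal L}_vG$ are therefore
\be\label{dirac}
{\cal D}v=(d^*v^\flat,\ \pi_7\,dv^\flat)\,.
\ee
This is the Dirac operator, with the spinor bundles identified with $\Lambda^1$ and $\Lambda^0\oplus\Lambda^2_7$. By the Lichnerowicz formula its cokernel consists of the parallel sections. Given an exact $\gamma$, we can thus subtract some ${\cal L}_vG$ so that $a$ is constant and $B$ is parallel. Then $\Psi$ and $B\cdot\Psi$ are closed, and exactness of $\gamma$ gives
\be
0=\int\Psi\w\gamma=14a\int\vol\,,\qquad 0=\int(B\cdot\Psi)\w\gamma=\int q(B)\,\vol\,.
\ee
Hence $a=0$ and $B=0$, and
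\be
H(\gamma,\gamma)=-\int q(h)\,\vol\;\le\;0\,.
\ee
If this vanishes then $h=0$. In that case $\gamma=\chi$ is exact and self-dual, and so is zero.

\begin{quote}\emph{At every extremum the Hessian of $V$ is negative semi-definite, and its kernel consists exactly of the infinitesimal diffeomorphisms.}\end{quote}

The corresponding non-degeneracy in seven dimensions is due to Hitchin \cite{H1}. When $\eta=0$, equation (\ref{bound}) shows that the quadratic action is simply $-\frac12\int|\pi_{27}\,d\Gamma|^2\,\vol$.

We next allow the class to vary. Joyce proved that the torsion-free $Spin(7)$ structures, modulo diffeomorphisms isotopic to the identity, form a smooth manifold $\cal M$, and that $\Psi\mapsto[\Psi]$ immerses it in $H^4(\bM_8,\R)$ with tangent space $H^4_1\oplus H^4_7\oplus H^4_{35}$ \cite[\S10.7]{Joyce}. By Section 3, our moduli space $\widetilde{\cal M}$ of extrema is an open subset of the normal bundle of this immersion, whose fibre is $H^4_{27}$. It therefore has dimension $b_4$.

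Suppose that a family of extrema has $\dot G$ exact at some point. Since $\dot\Psi$ is closed, $H(\dot G,\dot G)=\int\dot\Psi\w\dot G=0$, and hence $\dot G={\cal L}_vG$. Then $\dot\Psi={\cal L}_v\Psi$ and $\dot\eta={\cal L}_v\eta$ are both exact, so the tangent vector to $\widetilde{\cal M}$ is zero. The inverse function theorem now gives the following.

\begin{quote}\emph{The map $G\mapsto[G]$ is a local diffeomorphism from $\widetilde{\cal M}$ onto an open subset of $H^4(\bM_8,\R)$.}\end{quote}

Thus the class of $G$ locally fixes all the moduli. The on-shell action is locally a function $F$ on $H^4(\bM_8,\R)$. By (\ref{first}), its gradient with respect to the intersection form obeys
\be
\nabla F=[\Psi]\,,\qquad (\nabla F)^2=2F\,,
\ee
so $F$ is a generating function for the periods of the Cayley form.

\subsection{\large Gradient flow}

A closed Cayley form is already parallel, so closed $Spin(7)$ structures have no counterpart of the Laplacian flow of closed $G_2$ structures \cite{BX}. Closed definite forms do. The gradient flow of $V$, for the $L^2$ metric on potentials, is
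\be\label{flow}
\frac{\partial G}{\partial t}=dd^*\Psi(G)\,,\qquad\text{along which}\qquad \frac{dV}{dt}=\int|d\Psi|^2\,\vol\,.
\ee
Its fixed points are the extrema of $V$.

\begin{quote}\emph{For every smooth closed definite form $G_0$, the flow (\ref{flow}) has a solution for a short time with initial value $G_0$.}\end{quote}

We first need a pointwise version of the Hessian argument, valid for any definite $G$. Let $\xi$ be a unit covector, $\alpha$ a 3-form, and $\gamma=\xi\w\alpha$. Since $L(\xi\w\iota_vG)=\xi\w\iota_v\Psi$, subtracting $\xi\w\iota_vG$ from $\gamma$ does not change $L\gamma\w\gamma$. The symbol of (\ref{dirac}) is invertible, so we can use this freedom to set $a=0$ and $B=0$. If also $h=0$, what remains is self-dual and divisible by $\xi$, and vanishes by (\ref{sd}). So (\ref{hess}) gives
\be\label{symbol}
-*(L\gamma\w\gamma)\ge0\,,\qquad\text{with equality only if }\gamma=\xi\w\iota_vG\,.
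\ee

We now use DeTurck's trick. Put $G=G_0+dC$ and consider the quasilinear system
\be\label{det}
\frac{\partial C}{\partial t}=-*d\Psi(G)-P\,d_0^*dC-K\,dd_0^*C\,,\qquad C(0)=0\,.
\ee
Here $d_0^*$ is defined by the initial metric, $P$ is the orthogonal projection onto the 3-forms $\iota_vG$, and $K$ is a constant. Write $\alpha_\parallel=\xi\w\iota_\xi\alpha$ and $\alpha_\perp=\alpha-\alpha_\parallel$. At $C=0$ the principal symbol of the right hand side has the quadratic form
\be
-*(L\gamma\w\gamma)+|P\alpha_\perp|^2+\langle P\alpha_\perp,\alpha_\parallel\rangle+K|\alpha_\parallel|^2\,.
\ee
If the first term vanishes, then $\alpha_\perp=(\iota_vG)_\perp$ by (\ref{symbol}), and so $\langle P\alpha_\perp,\iota_vG\rangle=|\alpha_\perp|^2$. The sum of the first two terms is therefore positive definite in $\alpha_\perp$. By compactness, the whole form is positive definite for large $K$.

The system (\ref{det}) is then strongly parabolic, and has a short-time solution by the standard theory. Define $X$ by $\iota_XG=P\,d_0^*dC$. Since $d^*\Psi=-*d\Psi$, we have $\partial_tG=dd^*\Psi-{\cal L}_XG$. Pulling back by the flow of $X$ gives a solution of (\ref{flow}).

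\section{\large Torus reduction}

The forms considered in \cite{AMS} are $dx\w\varphi+*\varphi$ on $\bM_7\times{\bf S}^1$, where $\varphi$ is a $G_2$ structure. They are Cayley at each point. On them $\eta=0$, and (\ref{action}) becomes $\int dx\w\varphi\w*\varphi$, which is the action of \cite{AMS} and reduces to that of topological M-theory.

On $\bM_6\times{\bf T}^2$ we can now allow a general translation-invariant 4-form,
\be\label{red}
G=dx\w\rho_1-dy\w\rho_2+dx\w dy\w\kappa+\sigma\,,
\ee
where $\rho_1$, $\rho_2$, $\kappa$ and $\sigma$ are \emph{independent} closed forms on $\bM_6$, subject only to definiteness.

To see the relation to the A- and B-models, first take $\rho_1=\rho$ and $\rho_2=\hat\rho$, where $\rho+i\hat\rho$ is a nowhere vanishing $(3,0)$-form. Take also $\kappa=k$ and $\sigma=\frac12k\w k$, where $k$ is a positive $(1,1)$-form. We assume no relation between the two volume forms
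\be
v_A=\tfrac16\,k\w k\w k\,,\qquad v_B=\tfrac14\,\rho\w\hat\rho\,.
\ee
Then $G$ has the form (\ref{cy4}) with $p^2=v_B/v_A$. By (\ref{cy4psi}), the Lagrangian is $\frac17(3+4p)^2\,dx\w dy\w v_A$, so that
\be\label{AB}
V=\int dx\w dy\w\left(\tfrac12\,k\w k\w k-\hat\rho\w\rho-\tfrac{12}{7}\left(\sqrt{v_A}-\sqrt{v_B}\right)^2\right).
\ee
The first two terms are the decoupled A and $B+\bar B$ actions found in \cite{AMS}. The third couples them already at the classical level. As we saw after (\ref{cy4psi}), the field equation makes $v_B/v_A$ constant, so Ricci-flatness follows without a separate compatibility condition on the volumes.

We can also find all solutions of the form (\ref{red}), when $\bM_6$ is compact and connected with $b_1(\bM_6)=0$. The metric of a solution is Ricci-flat, so the Killing fields $\partial_x$ and $\partial_y$ are parallel by Bochner's theorem. The parallel 1-forms dual to this pair differ from $dx$ and $dy$ by closed forms on $\bM_6$. These are exact, and we remove them by shifting $x$ and $y$. The group $Spin(7)$ is transitive on orthonormal pairs, with stabiliser $SU(3)$. Hence $\bM_6$ is a Calabi-Yau three-fold, with K\"ahler form $k$ and holomorphic 3-form $\Omega$, and
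\be
\Psi=\re(dz\w\Omega)+\nu\w k+\tfrac12\,k\w k\,,\qquad dz=dx+\tau\,dy\,.
\ee
Here $\im\tau>0$, and $\nu=r\,dx\w dy$ is the area form of the torus.

Under $SU(3)$ we have ${\bf 27}={\bf 1}+{\bf 3}+\bar{\bf 3}+{\bf 6}+\bar{\bf 6}+{\bf 8}$. The triplets contribute no harmonic forms, since $b_1(\bM_6)=0$. The other components give
\be
\eta=\lambda\left(3\,\re(dz\w\Omega)-4\,\nu\w k-2\,k\w k\right)+\re(d\bar z\w\zeta)+(\nu-k)\w\beta\,,
\ee
where $\lambda$ is constant, and $\zeta$ and $\beta=\bar\beta$ are primitive harmonic forms of types $(2,1)$ and $(1,1)$. Indeed, the first term is the self-dual singlet orthogonal to $\Psi$ and to $\im(dz\w\Omega)\in\Lambda^4_7$. The other two are primitive $(2,2)$-forms, hence self-dual, and their representations do not occur in $\Lambda^4_1\oplus\Lambda^4_7$. Comparing $\Psi+\eta$ with (\ref{red}), we obtain
\be\label{attr}
\begin{gathered}
\rho_2+\tau\rho_1=i\,\im\tau\,\left((1+3\lambda)\,\bar\Omega+\zeta\right),\\
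\kappa=r\left((1-4\lambda)\,k+\beta\right),\qquad \sigma=r^{-1}*\kappa\,.
\end{gathered}
\ee
Conversely, all such data with $q>0$ give solutions. They depend on $2h^{1,1}+4h^{2,1}+4$ real parameters, which is $b_4(\bM_6\times{\bf T}^2)$, in agreement with Section 4.

\section{\large S-duality}

Modular transformations of the torus are diffeomorphisms, so they preserve (\ref{action}) for all configurations, on or off shell. As in \cite{AMS}, we let $(dx,dy)$ transform as a doublet while keeping the eight-dimensional form fixed. Then $\kappa$ and $\sigma$ are singlets, and
\be\label{sl2}
\begin{pmatrix}\rho_2\\ \rho_1\end{pmatrix}\to
\begin{pmatrix}a&b\\ c&d\end{pmatrix}
\begin{pmatrix}\rho_2\\ \rho_1\end{pmatrix},\qquad ad-bc=1\,.
\ee
The relation $\rho_2=\hat\rho(\rho_1)$ is not preserved by the generator T. It is thus important that $\rho_1$ and $\rho_2$ are independent here, for this allows all of $SL(2,\Z)$ to act on the fields of the reduced theory.

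The modulus $\tau$ is no longer an input. The first equation in (\ref{attr}) says that $\rho_2+\tau\rho_1$ has only primitive $(2,1)$ and $(0,3)$ parts. This is the imaginary self-duality condition of type IIB flux compactifications \cite{GKP}. Wedging with $\bar\Omega$ gives
\be\label{tau}
\tau=-\frac{\int_{\bM_6}\rho_2\w\bar\Omega}{\int_{\bM_6}\rho_1\w\bar\Omega}\,.
\ee
The denominator is $\frac12(1+3\lambda)\int\Omega\w\bar\Omega$. It is non-zero, because (\ref{qJ}) below gives $q(J)=128(1+3\lambda)$ for the complex structure $J$ of the product. Under (\ref{sl2}) the form $\Omega$ changes only by a constant factor, and so
\be
\tau\to\frac{a\tau-b}{d-c\tau}\,.
\ee
In particular, the generator S acts by $\tau\to-1/\tau$.

It was suggested in \cite{AMS} that the string coupling $g$ should enter through a torus with $\tau=i/g$. In the present theory this value is taken on the solutions with $\rho_1=\re\Omega$ and $\rho_2=g^{-1}\im\Omega$. If that identification is accepted, the coupling is locally determined by the periods of $G$, and S inverts it, as topological S-duality requires \cite{NOV}.

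\section{\large Summary and discussion}

We have given a Hitchin-type action for $Spin(7)$ holonomy, answering the question raised in \cite{AMS}. What replaces stability is that an open set of 4-forms fibres over the Cayley orbit, with fibres normal to the orbit for the wedge product. The Cayley form is then the derivative of the Lagrangian, and the field equation says that it is closed. The 27 remaining components become a harmonic form, which accounts for the directions in $H^4$ that are missing from the moduli space of $Spin(7)$ structures.

All our results are classical. We have not computed a partition function, and it would be interesting to compare the one-loop determinant of (\ref{action}) with that of the topological $Spin(7)$ string \cite{Ash}. The uniqueness statement concerns Lagrangians without derivatives of $G$, and field equations which imply $Spin(7)$ holonomy pointwise. We have also not addressed the long-time behaviour of the flow (\ref{flow}). Here the bound (\ref{bound}) may be useful, since it controls the time integral of $\int|d\Psi|^2\,\vol$ by the initial value of $\frac12\int|\eta|^2\,\vol$.

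\section*{\large Appendix: metric reconstruction from a definite form}

Here we prove the statements of Section 2.1. Let $G=\Psi+\eta$ with $\eta\in\Lambda^4_{27}(\Psi)$, and use a coframe as in (\ref{normal}).

\medskip\noindent\emph{Positivity of $q$.} Give $e^n$ the degree in $\Z_2^3$ defined by the binary digits of $n-1$. This grades forms and matrices, and all the $\psi_i$ have degree zero. Hence $q$ is block diagonal with respect to the degree, as well as with respect to $\fm\oplus\fs$. The signed permutations of $e^2,\dots,e^8$ which preserve the octonion multiplication table fix $\Psi$, permute the $\psi_i$, and act transitively on the seven non-zero degrees. It is therefore enough to consider degree zero and the degree of $e^{12}$.

In degree zero we have only the traceless diagonal matrices $h$. Let $h_i$ be the sum of the entries of $h$ over the indices of the first monomial in $\psi_i$. The $h_i$ are proportional to the seven non-trivial Fourier coefficients of $h$ on $\Z_2^3$, so they are linear coordinates. Since $h\cdot\psi_i$ is $h_i$ times $\psi_i$ with its second term reversed in sign,
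\be
q(h)=2\sum_ic_ih_i^2\,.
\ee
This is positive definite exactly when all $c_i>0$.

In the degree of $e^{12}$, a symmetric matrix is $h=\sum_{j=1}^4x_jt_j$, where $t_j$ exchanges $e^{2j-1}$ with $e^{2j}$ and annihilates the other basis elements. It annihilates $\psi_1$, $\psi_2$ and $\psi_3$. The four forms $\phi_j=t_j\cdot\psi_4$ are orthogonal, with $|\phi_j|^2=2$. From (\ref{blocks}) one reads off
\be
h\cdot G=\sum_j\big(M(c)\,x\big)_j\,\phi_j\,,\qquad
M(c)=\begin{pmatrix}c_4&-c_5&-c_6&-c_7\\ -c_5&c_4&-c_7&-c_6\\ -c_6&-c_7&c_4&-c_5\\ -c_7&-c_6&-c_5&c_4\end{pmatrix}.
\ee
So $q(h)=2\,x^tM(1)M(c)\,x$, where $M(1)$ has all $c_i=1$. These matrices have the common eigenvectors $(1,1,1,1)$, $(1,1,-1,-1)$, $(1,-1,1,-1)$ and $(1,-1,-1,1)$. The eigenvalues of $M(1)M(c)$ are
\be
2\,(c_4+c_5+c_6+c_7-2c_l)\,,\qquad l=4,5,6,7\,.
\ee
Their positivity is (\ref{quad}) for the set 4567. In the degree of $e^{1n}$ one obtains instead the four $\psi_i$ whose monomials separate the indices $1$ and $n$. These are the sets (\ref{sets}).

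The part of $\fm$ in the degree of $e^{12}$ is spanned by the complex structure $J$ with K\"ahler form $e^{12}+e^{34}+e^{56}+e^{78}$. It annihilates $\psi_1+\psi_2+\psi_3$, while $\psi_4+\dots+\psi_7$ is the real part of a $(4,0)$-form. Hence
\be\label{qJ}
q(J)=-\langle J\cdot J\cdot\Psi,G\rangle=16\,\langle\psi_4+\dots+\psi_7,G\rangle=32\,(c_4+\dots+c_7)\,,
\ee
which gives no further condition. Thus $q>0$ if and only if the $c_i$ satisfy the defining inequalities. Since $\bar c$ can be absorbed into the coframe, the definite forms are exactly the sums $\Psi+\eta$ with $q>0$.

We note that the inequalities are sharp. If one of them is saturated, the formulae above give a non-zero $h\in\fs$ with $h\cdot G=0$. The stabiliser of $G$ is then non-compact, so no Riemannian metric can be assigned to $G$ covariantly.

\medskip\noindent\emph{Openness and smoothness.} The pairs $(\Psi,\eta)$ with $q>0$ form a manifold of dimension $43+27=70$. The differential of the map $(\Psi,\eta)\mapsto\Psi+\eta$ sends $(a,B,h,\chi)$ to the right hand side of (\ref{var}). Suppose that this vanishes. Its inner products with $\Psi$, $B\cdot\Psi$ and $h\cdot\Psi$ are $14a$, $q(B)$ and $q(h)$. So $a$, $B$ and $h$ vanish, and then so does $\chi$. This proves (\ref{var}) and shows that the map is a local diffeomorphism. It remains to show that it is injective.

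\medskip\noindent\emph{The conformal class.} Suppose that $G$ is also self-dual for a second metric. After a rescaling, this metric is related to that of $\Psi$ by $e^h$ for some $h\in\fs$, in such a way that $e^hG$ is self-dual for the metric of $\Psi$. Take an orthonormal coframe which diagonalises $h$. Complementary monomials occur in $G$ with coefficients of equal modulus, and $e^h$ multiplies them by reciprocal positive factors. Self-duality of $e^hG$ requires these factors to be 1 for every monomial that occurs. Thus $h\cdot G=0$, so $q(h)=0$ and $h=0$. A definite form is therefore self-dual in exactly one conformal class.

\medskip\noindent\emph{The spinor and the scale.} Regard $G$ as a symmetric matrix on $\Delta$. Since $\eta$ annihilates the spinor $s$ in (\ref{spinor}), $s$ is an eigenvector of $G$, say with eigenvalue $\mu$. An element $B\in\fm$ acts by the commutator with an antisymmetric matrix $b$, and $w=bs$ ranges over $s^\perp$. We have $[b,\Psi]=ws^t+sw^t$, so up to a positive constant
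\be
q(B)={\rm tr}\big([b,\Psi]\,[b,G]\big)=2\,w^t(\mu-G)\,w\,.
\ee
Hence $\mu$ is the largest eigenvalue of $G$, and it is simple. The conformal class and this eigenvector determine $\Psi$ up to a positive factor, and the factor is fixed by $\Psi\w G=\Psi\w\Psi$. So $G$ determines the pair $(\Psi,\eta)$, which completes the proof.

\end{document}
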